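\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mell}{M_\Omega^{\mathrm{ell}}}
\newcommand{\Mhyp}{M_\Omega^{\mathrm{hyp}}}
\newcommand{\Sp}[2]{\mathcal{S}^{\mathrm{pol},#1}_{#2}}
\newcommand{\Se}[2]{\mathcal{S}^{\mathrm{exp},#1}_{#2}}

\begin{document}
\title[A short proof of a non-autonomous KAM theorem]{A short proof of the non-autonomous KAM theorem for normally elliptic and hyperbolic tori}
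\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Hamiltonian system is subject to a force that dies out in time, an invariant torus may be replaced by a family of tori that approaches it as time goes to infinity. Scarcella and Trujillo constructed such families near lower-dimensional normally elliptic and normally hyperbolic tori, and showed that the transverse dynamics keeps its type. We give a short proof of their theorems, with the same decay rates, in the H\"older, smooth and analytic classes. It rests on one contraction lemma and one estimate for the Hessian of the Hamiltonian. The transverse dynamics is obtained from linear equations only, and with one derivative less than before.
\end{abstract}

\maketitle

\section{Introduction}

A molecule hit by a laser pulse, or a planetary system visited by a comet, feels a force that is not periodic and eventually fades; see \cite{BdlL11} and the introduction of \cite{Sca22}. Such a force generally destroys the invariant tori of the unforced system. What can survive is an \emph{asymptotic KAM torus}: a family of tori, carried by the flow, whose orbits approach the unforced quasiperiodic motions.

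Fortunati and Wiggins \cite{FW14} constructed these objects for small, exponentially decaying perturbations, under Diophantine and non-degeneracy conditions. Canadell and de la Llave \cite{CdlL15} dispensed with both conditions. Scarcella \cite{Sca22} treated Lagrangian tori under polynomial decay and without smallness. Scarcella and Trujillo \cite{ST26a} then considered lower-dimensional tori that are normally elliptic or normally hyperbolic. They proved that an asymptotic KAM torus exists and is unique, and that the linearized flow along it is asymptotically conjugate to an elliptic or hyperbolic model. Their paper \cite{ST26b} deals with the parabolic case by the same strategy.

To our knowledge, the proof in \cite{ST26a} is the only one available. It obtains the torus from a quantitative Implicit Function Theorem, in Banach spaces adapted to several cohomological equations. For the conjugacy, it straightens isotropic tori by a composition of four symplectic maps and writes the normal block as the exponential of an element of $\mathfrak{sp}(2m,\R)$. This leads to a second nonlinear functional equation, whose solution requires a matrix cohomological equation and estimates for the derivatives of the exponential map.

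In this work we prove the same theorems more directly. We list the coordinates in the order angles, normal variables, actions, and measure each of them against its expected rate of decay. The derivative of the perturbing vector field then becomes block strictly upper triangular, up to terms that tend to zero (Lemma \ref{lem:hessian}). Systems with this property can be integrated from $t=+\infty$ by a contraction (Lemma \ref{lem:final}), and this gives the torus. The same two lemmas give $n$ solutions of the variational equation. These solutions and their symplectic duals make the variational equation block triangular. One more \emph{linear} equation, again solved by Lemma \ref{lem:final}, makes its normal block constant. The symplectic changes of variables, the second nonlinear equation and the separate cohomological equations are thus not needed. The elliptic and hyperbolic cases differ only in the choice of weights, and the H\"older and analytic cases only in the choice of a norm.

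The tools are classical. Integration from infinity is the method of Lyapunov and Perron and of Levinson \cite{Lev48}; see \cite[Chapters 3 and 13]{CL55}. Triangularization by the tangent frame and its symplectic dual is the ``automatic reducibility'' of \cite{dlLGJV05}, used for lower-dimensional elliptic tori in \cite{LV11}. From \cite{ST26a} we take the decay rates, the expansion \eqref{eq:h}, the shape \eqref{eq:S} of the conjugacy and the passage from finite to infinite smoothness. Integrals from infinity and the triangular structure also appear there, in the solution of the linearized problem. No result of \cite{ST26a} is used in the proofs.

Section \ref{sec:results} states the theorems. Sections \ref{sec:setting} and \ref{sec:hessian} prove the two lemmas, and Section \ref{sec:proof} deduces the theorems from them. Appendix \ref{app} lists the standard properties of the norms that we use.

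\section{Main results}\label{sec:results}

Let $n\ge1$ and $m\ge 0$, let $B\subset\R^{2m}\times\R^n$ be an open ball around the origin, and put $I_T=[T,+\infty)$. We write points of $\T^n\times B$ as $(q,z,p)$ and number the corresponding blocks of vectors and matrices $1,2,3$. (The order in \cite{ST26a} is $(q,p,z)$.) The vector field of a Hamiltonian $H$ is $X_H=J\nabla H$, where
\[
J=\begin{pmatrix}0&0&\Id_n\\0&J_m&0\\-\Id_n&0&0\end{pmatrix},\qquad
J_m=\begin{pmatrix}0&\Id_m\\-\Id_m&0\end{pmatrix}.
\]
For a function $f$ that depends on time we set $f^t=f(\cdot,t)$. Compositions are taken at fixed time.

Fix $\omega\in\R^n$ and $\Omega=\mathrm{diag}(\Omega_1,\dots,\Omega_m)$ with all $\Omega_i>0$. Let $M$ be either $\Mell=\mathrm{diag}(\Omega,\Omega)$ or $\Mhyp=\mathrm{diag}(\Omega,-\Omega)$. Throughout, $H=H_0+P$ with
\begin{equation}\label{eq:H}
\begin{aligned}
H_0(q,z,p,t)&=\omega\cdot p+\tfrac12M\cdot z^2+O(p^2,pz,z^3),\\
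P(q,z,p,t)&=a(q,t)+b(q,t)\cdot p+c(q,t)\cdot z+\tfrac12d(q,t)\cdot z^2 .
\end{aligned}
\end{equation}
Here the remainder in $H_0$ and its derivatives $\partial_p$, $\partial_z$, $\partial_z^2$ vanish at $(z,p)=0$. The torus $\varphi_0(q)=(q,0,0)$ is therefore invariant for $H_0$. If $m=0$, the second block is absent and $\max_i\Omega_i$ is read as $0$.

\subsection{H\"older setting}

A function $f$ on $\T^n\times B\times I_T$, or on $\T^n\times I_T$, belongs to $\Sp{T}{(\sigma,k),\ell}$ if each $f^t$ is of class $C^{\sigma+k}$, the space derivatives of order at most $k$ are jointly continuous, and
\[
\sup_{t\in I_T}t^\ell\,|f^t|_{C^{\sigma+k}}<\infty .
\]
The space $\Se{T}{(\sigma,k),\lambda}$ is defined with $e^{\lambda t}$ in place of $t^\ell$. The next two definitions are those of \cite{ST26a}, specialized to \eqref{eq:H}.

\begin{definition}\label{def:torus}
A family of embeddings $\varphi^t:\T^n\to\T^n\times B$, $t\in I_T$, is a \emph{$C^\sigma$ asymptotic KAM torus} if $|\varphi^t-\varphi_0|_{C^\sigma}\to0$ as $t\to+\infty$ and
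\begin{equation}\label{eq:inv}
X_H\circ\varphi=\partial_q\varphi\cdot\omega+\partial_t\varphi .
\end{equation}
\end{definition}

Equation \eqref{eq:inv} says that $t\mapsto\varphi^t(\theta+\omega t)$ is an orbit of $X_H$ for every $\theta\in\T^n$.\footnote{For $\varphi$ of class $C^1$, such as the torus we construct, this is the chain rule. Any torus in the classes of the theorems has locally bounded partial derivatives, by \eqref{eq:inv}, and so is locally Lipschitz. The integrated equation of motion then holds for almost every $\theta$ by Rademacher's theorem, and for every $\theta$ by continuity.} We write $\varphi^t=(\mathrm{id}+u^t,w^t,v^t)$.

\begin{definition}\label{def:type}
Let $M=\Mell$ (resp. $\Mhyp$). The torus $\varphi$ is \emph{asymptotically elliptic} (resp. \emph{hyperbolic}) if, on some $\T^n\times I_{T'}$, there are a $C^1$ map $S$ with values in $GL(2n+2m,\R)$ and a bounded continuous map
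\begin{equation}\label{eq:A}
A=\begin{pmatrix}0&A_{12}&A_{13}\\0&J_mM&A_{23}\\0&0&0\end{pmatrix}
\end{equation}
with the following property. Let $\Phi(t;q,t_0)$ and $\Phi_A(t;q,t_0)$ be the fundamental matrices, equal to $\Id$ at $t=t_0$, of
\[
\dot\eta=DX_H^t\circ\varphi^t(q+\omega t)\,\eta\qquad\text{and}\qquad\dot\xi=A^t(q+\omega t)\,\xi .
\]
Then, for all $q$ and $t_0$,
\begin{gather}
\Phi(t;q,t_0)=S(q+\omega t,t)\,\Phi_A(t;q,t_0)\,S(q+\omega t_0,t_0)^{-1},\label{eq:conj}\\
\lim_{t\to+\infty}\big|\pi_z\Phi(t;q,t_0)-\pi_z\Phi_A(t;q,t_0)\,S(q+\omega t_0,t_0)^{-1}\big|=0,\label{eq:lim}
\end{gather}
where $\pi_z$ is the projection onto the second block.
\end{definition}

\begin{theoremx}\label{thm:A}
Let $\sigma\ge1$, $\ell>1$, $l\ge0$ and $M=\Mell$. Assume that
\[
\partial^2_{(z,p)}H_0\in\Sp{1}{(\sigma,3),0},\qquad a\in\Sp{1}{(\sigma,2),0},\qquad b\in\Sp{1}{(\sigma,2),\ell}.
\]
\begin{enumerate}
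\item If $\partial_qa\in\Sp{1}{(\sigma,1),\ell+l+2}$, $c\in\Sp{1}{(\sigma,2),\ell+l+1}$ and $d\in\Sp{1}{(\sigma,2),\ell}$, then for some $T\ge1$ there is a $C^\sigma$ asymptotic KAM torus with
\[
u\in\Sp{T}{(\sigma,0),\ell-1},\qquad w\in\Sp{T}{(\sigma,0),\ell+l},\qquad v\in\Sp{T}{(\sigma,0),\ell+l+1}.
\]
Any two such tori agree wherever both are defined.
\item If $\partial_qa\in\Sp{1}{(\sigma,1),\ell+l+3}$, $c\in\Sp{1}{(\sigma,2),\ell+l+2}$ and $d\in\Sp{1}{(\sigma,2),\ell+l+1}$, then this torus is asymptotically elliptic.
\end{enumerate}
\end{theoremx}

\begin{theoremx}\label{thm:B}
Let $\sigma\ge1$, $\lambda>0$ and $M=\Mhyp$. Assume that
\[
\partial^2_{(z,p)}H_0\in\Se{0}{(\sigma,3),0},\quad a\in\Se{0}{(\sigma,2),0},\quad \partial_qa\in\Se{0}{(\sigma,1),\lambda},\quad b,c,d\in\Se{0}{(\sigma,2),\lambda}.
\]
\begin{enumerate}
\item If $\lambda>\max_i\Omega_i$, then for some $T\ge0$ there is a $C^\sigma$ asymptotic KAM torus with $u,w,v\in\Se{T}{(\sigma,0),\lambda}$. Any two such tori agree wherever both are defined.
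\item If $\lambda>2\max_i\Omega_i$, then this torus is asymptotically hyperbolic.
\end{enumerate}
\end{theoremx}

\begin{remark}
These are the two main theorems of \cite{ST26a}, except that Item (2) is stated there for $\sigma\ge2$. The conjugacy built below is $C^\sigma$ in $q$, compared with $C^{\sigma-1}$ there.
\end{remark}

\subsection{Smooth setting}

For $\sigma=\infty$, the conditions defining the spaces and the tori are required for every finite $\sigma$.

\begin{theoremx}\label{thm:C}
Theorems \ref{thm:A} and \ref{thm:B} remain valid when $\sigma=\infty$.
\end{theoremx}

\begin{proof}
We argue as in \cite{ST26a}. Let $\varphi$ be the torus obtained for $\sigma=1$, defined on $I_T$. By uniqueness, for each finite $\sigma$ it satisfies the $C^\sigma$ bounds on some $I_{T_\sigma}$. For $T\le t\le T_\sigma$, the point $\varphi^t(q)$ is the image of $\varphi^{T_\sigma}(q+\omega(T_\sigma-t))$ under the flow from time $T_\sigma$ to time $t$. Smooth dependence on initial conditions extends the $C^\sigma$ bounds to this compact interval. Uniqueness and Item (2) are contained in the case $\sigma=1$.
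\end{proof}

\subsection{Analytic setting}

For $\sigma>0$ let $\T^n_\sigma=\{q\in\C^n/\Z^n:|\mathrm{Im}\,q|\le\sigma\}$, and let $B_\sigma\subset\C^{2m+n}$ be the closed ball of radius $\sigma$. The space $\mathscr S^{\mathrm{pol},T}_{\sigma,\ell}$ consists of the continuous functions $f$ on $\T^n_\sigma\times B_\sigma\times I_T$, or on $\T^n_\sigma\times I_T$, such that each $f^t$ is real analytic and $t^\ell|f|$ is bounded. The space $\mathscr S^{\mathrm{exp},T}_{\sigma,\lambda}$ is defined with $e^{\lambda t}$ in place of $t^\ell$. An \emph{analytic asymptotic KAM torus} is defined as in Definition \ref{def:torus}, with uniform convergence on a complex strip.

\begin{theoremx}\label{thm:D}
Let $\sigma>0$. Theorems \ref{thm:A} and \ref{thm:B} hold for analytic asymptotic KAM tori if each space $\mathcal S_{(\sigma,k),\bullet}$ in the hypotheses is replaced by $\mathscr S_{\sigma,\bullet}$, and each space $\mathcal S_{(\sigma,0),\bullet}$ in the conclusions by $\mathscr S_{\sigma/2,\bullet}$.
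\end{theoremx}

The rest of the paper proves Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} together.

\section{Functional setting}\label{sec:setting}

\subsection{Norms and weights}

In the H\"older setting let $\mathcal D=\T^n$ and $\X=C^\sigma(\T^n)$. In the analytic setting let $\mathcal D$ be the open strip $|\mathrm{Im}\,\theta|<2\sigma/3$, and let $\X$ be the space of bounded holomorphic functions on $\mathcal D$ that are real on $\T^n$, with the supremum norm. We write $\|\cdot\|$ for the norm of $\X$, also for vectors and matrices with entries in $\X$.

A \emph{family} is a continuous function $g(\theta,t)$ on some $\mathcal D\times I_T$ with $g^t\in\X$ for all $t$. We write $g=O(\gamma)$ if $\|g^t\|\le C\gamma(t)$ for large $t$. A dot denotes $\partial_t$ at fixed $\theta$.

The two cases are distinguished only by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
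&\mu(t)&\alpha(t)&\beta(t)&\nu\\\hline
\text{elliptic}&1/t&t^{1-\ell}&t^{-\ell-l}&0\\
\text{hyperbolic}&1&e^{-\lambda t}&e^{-\lambda t}&\max_i\Omega_i
\end{array}
\]
In both cases, for $t\ge1$,
\begin{equation}\label{eq:weights}
\mu\le1,\qquad\alpha\le1,\qquad\beta\le\mu\alpha,\qquad\lim_{t\to+\infty}\alpha=0,\qquad\int_1^\infty\mu=\infty .
\end{equation}
The matrix $N=J_mM$ is skew-symmetric in the elliptic case, and symmetric of norm $\nu$ in the hyperbolic case. Hence
\begin{equation}\label{eq:exp}
|e^{tN}|\le e^{\nu|t|}\qquad(t\in\R).
\end{equation}

Let $L$ be a linear endomorphism of a finite-dimensional real space. A positive continuous function $\rho$ tending to $0$ is \emph{admissible for $L$} if
\begin{equation}\label{eq:adm}
\int_t^\infty|e^{(t-s)L}|\,\mu(s)\rho(s)\,ds\le C\rho(t)\qquad(t\ge1).
\end{equation}
Direct integration gives the only examples we need.
\begin{itemize}
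\item In the elliptic case, $t^{-k}$ is admissible if $k>0$ and $e^{tL}$ is bounded.
\item In the hyperbolic case, $e^{-\lambda t}$ is admissible if $|e^{tL}|\le Ce^{\lambda'|t|}$ for some $\lambda'<\lambda$.
\end{itemize}

\subsection{A final value problem}

Consider a system of ordinary differential equations with parameter $\theta\in\mathcal D$,
\begin{equation}\label{eq:system}
\dot y_i=L_iy_i+F_i(\theta,t,y),\qquad1\le i\le r .
\end{equation}
The $y_i$ are vectors or matrices, the $L_i$ are constant linear maps, and $F$ and $\partial_yF$ are continuous for large $t$ and for $y$ in a fixed neighbourhood of $0$. When $y$ is a function of $\theta$, we write $F^t(y)$ for $\theta\mapsto F(\theta,t,y(\theta))$, and likewise for $\partial_yF$.

\begin{lemma}\label{lem:final}
Let $\rho_i$ be admissible for $L_i$, and let $F_i(0)=O(\mu\rho_i)$. For $R\ge1$ put
\[
m_{ij}(R,t)=\frac{\rho_j(t)}{\mu(t)\rho_i(t)}\,\sup\big\{\|\partial_{y_j}F_i^t(y)\|\;:\;\|y_k\|\le R\rho_k(t)\text{ for all }k\big\}.
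\]
Suppose that there is a constant $C_0$ such that, for every $R$,
\begin{equation}\label{eq:tri}
\lim_{t\to+\infty}m_{ij}(R,t)=0\quad(j\le i),\qquad\limsup_{t\to+\infty}m_{ij}(R,t)<C_0\quad(j>i).
\end{equation}
Then \eqref{eq:system} is solved by a family $y$ of class $C^1$ in $(\theta,t)$ with $y_i=O(\rho_i)$. Any two families that solve \eqref{eq:system} and satisfy these bounds agree for large $t$.
\end{lemma}

\begin{proof}
Given $\kappa\ge1$, choose $T$ so large that for $t\ge T$ the number $m_{ij}(\kappa^r,t)$ is at most $\kappa^{-r}$ if $j\le i$, and at most $C_0$ if $j>i$. For all $i,j$ we then have
\begin{equation}\label{eq:kappa}
\kappa^{i-j}\,m_{ij}(\kappa^r,t)\le(1+C_0)\,\kappa^{-1}.
\end{equation}
Let $\mathcal B$ be the set of families on $\mathcal D\times I_T$ with
\[
|y|_*:=\max_i\,\sup_{t\ge T}\frac{\|y_i^t\|}{\kappa^{r+1-i}\rho_i(t)}\le1 .
\]
It is convex and complete. For $y\in\mathcal B$ define
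\[
(\mathcal Ty)_i^t=-\int_t^\infty e^{(t-s)L_i}F_i^s(y^s)\,ds .
\]
Below, $C$ does not depend on $\kappa$ or $T$. For $y,\tilde y\in\mathcal B$, we integrate $\partial_yF$ along the segment from $\tilde y$ to $y$ and use \eqref{eq:kappa}:
\begin{align*}
\|F_i^t(y^t)-F_i^t(\tilde y^t)\|
&\le C\mu\rho_i\sum_j\kappa^{r+1-j}\,m_{ij}(\kappa^r,t)\,|y-\tilde y|_*\\
&\le C\kappa^{r-i}\mu\rho_i\,|y-\tilde y|_* .
\end{align*}
Together with $F_i(0)=O(\mu\rho_i)$ and \eqref{eq:adm}, this shows that $\mathcal Ty$ is a well-defined family and that
\[
|\mathcal T0|_*\le C\kappa^{-1},\qquad|\mathcal Ty-\mathcal T\tilde y|_*\le C\kappa^{-1}|y-\tilde y|_* .
\]
For every $\kappa\ge2C$, the map $\mathcal T$ is therefore a contraction of $\mathcal B$ into itself. Its fixed point $y$ solves \eqref{eq:system}, so $\dot y$ is continuous. Differentiating $y=\mathcal Ty$ under the integral sign shows that $\partial_\theta y$ is continuous as well (Appendix \ref{app}, (c)).

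Any two solutions with $y_i=O(\rho_i)$ lie in $\mathcal B$ once $\kappa$ and $T$ are large, so it remains to see that a solution $y\in\mathcal B$ is a fixed point. The difference $y_i-(\mathcal Ty)_i$ is $O(\rho_i)$ and has the form $e^{tL_i}\chi(\theta)$. Thus $|\chi(\theta)|\,\mu(t)$ is bounded by a multiple of $|e^{-tL_i}|\,\mu(t)\rho_i(t)$, which is integrable by \eqref{eq:adm}. Since $\mu$ is not integrable, $\chi=0$.
\end{proof}

\section{Higher order terms of the Hamiltonian}\label{sec:hessian}

From now on we assume the hypotheses of Item (1). In both cases they say that, at time $t$ and in the norms specified by the theorems,
\begin{equation}\label{eq:sizes}
|\partial_qa|\le C\mu^2\beta,\qquad|c|\le C\mu\beta,\qquad|b|+|d|\le C\mu\alpha .
\end{equation}
The rates claimed for $(u,w,v)$ are
\[
(\rho_1,\rho_2,\rho_3)=(\alpha,\beta,\mu\beta).
\]
By \eqref{eq:exp}, they are admissible for $(L_1,L_2,L_3)=(0,N,0)$, because $\ell>1$ in the elliptic case and $\lambda>\nu$ in the hyperbolic case.

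Put $h=H-\omega\cdot p-\frac12M\cdot z^2$, so that $X_H=(\omega,Nz,0)+X_h$. Taylor's formula gives
\begin{equation}\label{eq:h}
h=a+b\cdot p+c\cdot z+\tfrac12d\cdot z^2+\Gamma_1\cdot p^2+\Gamma_2\cdot(p,z)+\Gamma_3\cdot z^3,
\end{equation}
where
\begin{gather*}
\Gamma_1=\int_0^1(1-\tau)\,\partial_p^2H_0(q,z,\tau p,t)\,d\tau,\qquad
\Gamma_2=\int_0^1\partial_p\partial_zH_0(q,\tau z,0,t)\,d\tau,\\
\Gamma_3=\frac12\int_0^1(1-\tau)^2\,\partial_z^3H_0(q,\tau z,0,t)\,d\tau .
\end{gather*}
Uniformly in $t$, the $\Gamma_i$ are bounded in $C^{\sigma+2}$, or, in the analytic setting, on compact subsets of the interior of $\T^n_\sigma\times B_\sigma$. The space derivatives of $h$ of order at most two are jointly continuous.

\begin{lemma}\label{lem:hessian}
Let $R\ge1$, let $t$ be large enough in terms of $R$, and let $\|y_k\|\le R\rho_k(t)$ for $k=1,2,3$. Then the blocks of
\[
E(\theta)=DX_h^t\big((\theta+\omega t,0,0)+y(\theta)\big)
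\]
satisfy
\begin{equation}\label{eq:E}
\big(\|E_{ij}\|\big)_{i,j}\le
\begin{pmatrix}
C_R\,\mu\alpha&C&C\\
C_R\,\mu\beta&C_R\,\mu\alpha&C\\
C_R\,\mu^2\beta&C_R\,\mu\beta&C_R\,\mu\alpha
\end{pmatrix},
\end{equation}
where $C$ does not depend on $R$. Consequently
\begin{equation}\label{eq:Eweighted}
\Big(\frac{\rho_j}{\mu\rho_i}\|E_{ij}\|\Big)_{i,j}\le
\begin{pmatrix}
C_R\,\alpha&C&C\\
C_R\,\alpha&C_R\,\alpha&C\\
C_R\,\alpha&C_R\,\alpha&C_R\,\alpha
\end{pmatrix}.
\end{equation}
If in addition $|d|\le C\beta$, then $\|E_{22}\|\le C_R\,\beta$.
\end{lemma}

\begin{proof}
With subscripts denoting derivatives,
\[
DX_h=\begin{pmatrix}h_{pq}&h_{pz}&h_{pp}\\J_mh_{zq}&J_mh_{zz}&J_mh_{zp}\\-h_{qq}&-h_{qz}&-h_{qp}\end{pmatrix}.
\]
For large $t$ we have $\|y\|\le\delta$, with $\delta$ as in Appendix \ref{app}, (b). Substituting $(\theta+\omega t,0,0)+y$ into the coefficients of \eqref{eq:h} and their derivatives then costs only a constant independent of $R$. In particular all blocks of $E$ are bounded independently of $R$. Write $w=y_2$ and $v=y_3$. Differentiating \eqref{eq:h} twice and using \eqref{eq:sizes}, we get
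\begin{align*}
\|h_{qq}\|&\le C\big(\mu^2\beta+\mu\alpha\|v\|+\mu\beta\|w\|+\mu\alpha\|w\|^2+\|v\|^2+\|v\|\|w\|+\|w\|^3\big),\\
\|h_{qz}\|&\le C\big(\mu\beta+\mu\alpha\|w\|+\|v\|+\|w\|^2\big),\\
\|h_{qp}\|&\le C\big(\mu\alpha+\|v\|+\|w\|\big),\\
\|h_{zz}\|&\le C\big(|d|+\|v\|+\|w\|\big).
\end{align*}
Now $\|w\|\le R\beta$, $\|v\|\le R\mu\beta$ and $\beta\le\mu\alpha\le\mu\le1$. So the four right-hand sides are at most $C_R$ times $\mu^2\beta$, $\mu\beta$, $\mu\alpha$ and $|d|+\beta$, respectively. This proves \eqref{eq:E} and the last assertion. After multiplication by $\rho_j/(\mu\rho_i)$, the entries of \eqref{eq:E} become, apart from the constants,
\[
\begin{pmatrix}\alpha&\beta/(\mu\alpha)&\beta/\alpha\\\alpha&\alpha&1\\\alpha&\beta/\mu&\alpha\end{pmatrix},
\]
and \eqref{eq:Eweighted} follows from \eqref{eq:weights}.
\end{proof}

\section{Asymptotically elliptic and hyperbolic cases}\label{sec:proof}

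In this section $L=\mathrm{diag}(0,N,0)$.

\subsection{Proof of Item (1): Construction of the asymptotic KAM torus}

Write
\[
\varphi^t(\theta+\omega t)=(\theta+\omega t,0,0)+y(\theta,t).
\]
Thus $y^t$ is a translate of $(u^t,w^t,v^t)$ and has the same norm. Equation \eqref{eq:inv} becomes
\[
\dot y=Ly+F(\theta,t,y),\qquad F(\theta,t,y)=X_h^t\big((\theta+\omega t,0,0)+y\big).
\]
We have $F(0)=(b,J_mc,-\partial_qa)$, evaluated at $(\theta+\omega t,t)$, so $F_i(0)=O(\mu\rho_i)$ by \eqref{eq:sizes}. Condition \eqref{eq:tri} follows from \eqref{eq:Eweighted}. Lemma \ref{lem:final} gives a $C^1$ solution with $y_i=O(\rho_i)$, and these are the required rates. For large $t$ the function $u^t$ is $C^1$-small, so $\mathrm{id}+u^t$ is a diffeomorphism and $\varphi^t$ is an embedding. In the analytic setting we restrict $\varphi^t$ to $\T^n_{\sigma/2}\subset\mathcal D$.

In the H\"older setting, two tori with these rates agree for large $t$ by Lemma \ref{lem:final}. Both consist of orbits of $X_H$, which is locally Lipschitz in space, so they agree at every time at which both are defined. In the analytic setting, Cauchy's estimates put the real restrictions of the two tori, and of $H$ on a smaller ball, in the H\"older classes. The same argument shows that the tori agree for real $q$, and hence on the strip. \qed

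\subsection{Proof of Item (2): Transverse dynamics}

In the elliptic case, the hypotheses of Item (2) imply those of Item (1) with $l+1$ in place of $l$. By uniqueness, this replacement does not change the torus. We make it, so that now $\beta=t^{-\ell-l-1}$. In both cases we then have
\begin{equation}\label{eq:extra}
|d|\le C\beta,\qquad\lim_{t\to+\infty}\beta\mu^{-2}e^{\nu t}=0 .
\end{equation}
Let
\[
Q(\theta,t)=DX_H^t\circ\varphi^t(\theta+\omega t)=L+E(\theta,t).
\]
By Lemma \ref{lem:hessian}, the family $E$ satisfies \eqref{eq:E}, \eqref{eq:Eweighted} and $E_{22}=O(\beta)$. We construct $S$ and $A$ as functions of $(\theta,t)$, for large $t$. The maps of Definition \ref{def:type} are obtained by substituting $\theta=q-\omega t$.

\subsubsection*{Step 1. Tangent solutions and their duals}
We look for a $(2n+2m)\times n$ matrix solution of $\dot Y=QY$ in the form $Y=Y^0+y$, where $Y^0$ has blocks $\Id_n,0,0$. Since $LY^0=0$, the equation is
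\[
\dot y=Ly+EY^0+Ey .
\]
The blocks of $EY^0$ are $E_{i1}=O(\mu\rho_i)$ by \eqref{eq:E}, and \eqref{eq:tri} again follows from \eqref{eq:Eweighted}. Lemma \ref{lem:final} gives a $C^1$ solution with
\[
Y_1=\Id_n+O(\alpha),\qquad Y_2=O(\beta),\qquad Y_3=O(\mu\beta).
\]
By the Neumann series, $Y_1^{-1}=\Id_n+O(\alpha)$. Put
\[
Z=(Z_1,Z_2,Z_3)=Y^\top J=(-Y_3^\top,\;Y_2^\top J_m,\;Y_1^\top).
\]
Since $Q$ is $J$ times a symmetric matrix, $Q^\top J=-JQ$, and so $\dot Z=-ZQ$. Hence $ZY$ does not depend on $t$. It tends to $0$, and therefore $ZY=0$.

\subsubsection*{Step 2. Reduction to the model}
Let $K$ be a $C^1$ family of $2m\times2m$ matrices tending to $\Id_{2m}$ in $\X$, to be chosen below. Define
\begin{equation}\label{eq:S}
S=\begin{pmatrix}Y_1&0&0\\Y_2&K&0\\Y_3&-Z_3^{-1}Z_2K&Z_3^{-1}\end{pmatrix},\qquad A=S^{-1}(QS-\dot S).
\end{equation}
Then $S$ is $C^1$ and tends to $\Id$, and $A$ is continuous. The substitution $\eta=S\xi$ takes the solutions of $\dot\xi=A\xi$ to those of $\dot\eta=Q\eta$, which is \eqref{eq:conj}. We now check that $A$ is bounded and has the form \eqref{eq:A}.

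The first block column of $A$ is $S^{-1}(QY-\dot Y)=0$. From $ZY=0$ we get $ZS=(0,0,\Id_n)$, so $Z$ is the last block row of $S^{-1}$. The last block row of $A$ is therefore
\[
ZQS-Z\dot S=-\partial_t(ZS)=0 .
\]
The matrix $S^{-1}\dot S$ is block lower triangular. So the blocks of $A$ above the diagonal are those of $S^{-1}QS$, and they are bounded.

It remains to deal with $A_{22}$. The middle block row of $S^{-1}$ is $K^{-1}(-Y_2Y_1^{-1},\Id_{2m},0)$. Thus $A_{22}=K^{-1}\big((N+G)K-\dot K\big)$, where
\[
G=\begin{pmatrix}-Y_2Y_1^{-1}&\Id_{2m}&0\end{pmatrix}E\begin{pmatrix}0\\\Id_{2m}\\-Z_3^{-1}Z_2\end{pmatrix}=E_{22}+O(\beta)=O(\beta)
\]
does not depend on $K$. With $K=\Id_{2m}+k$, the condition $A_{22}=N$ is the linear equation
\[
\dot k=(Nk-kN)+G+Gk .
\]
The map $k\mapsto Nk-kN$ generates the group $k\mapsto e^{tN}ke^{-tN}$, of norm at most $e^{2\nu|t|}$. Hence $\rho=\beta/\mu$ is admissible for it. This is the only place where the proof uses $\lambda>2\nu$. Since $G=O(\mu\rho)$ and $\|G^t\|/\mu\to0$, Lemma \ref{lem:final} with $r=1$ gives a $C^1$ solution, with
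\[
K=\Id_{2m}+O(\beta/\mu).
\]
For this $K$, the matrix $A$ is bounded and has the form \eqref{eq:A}.

\subsubsection*{Step 3. The transverse limit}
Condition \eqref{eq:lim} is empty if $m=0$, so let $m\ge1$. Fix $\theta\in\T^n$ and a solution of $\dot\xi=A\xi$. By \eqref{eq:A}, $\xi_3$ is constant. Variation of constants for $\xi_2$ with \eqref{eq:exp}, followed by one integration for $\xi_1$, gives in both cases
\[
|\xi_2(t)|\le C\mu^{-1}e^{\nu t},\qquad|\xi_1(t)|\le C\mu^{-2}e^{\nu t}.
\]
For $\eta=S\xi$, it follows from \eqref{eq:extra} that
\[
|\eta_2-\xi_2|=|Y_2\,\xi_1+(K-\Id_{2m})\,\xi_2|\le C\beta\mu^{-2}e^{\nu t}\longrightarrow0 .
\]
Taking for $\xi(t_0)$ the columns of $S(\theta,t_0)^{-1}$ gives \eqref{eq:lim}. This completes the proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D}. \qed

\begin{remark}
The conjugacy of \cite{ST26a} is symplectic by construction. The theorems do not ask for this, but here it holds automatically. By \eqref{eq:S} and $ZS=(0,0,\Id_n)$, the matrix $S^\top JS$ is $J$ with $J_m$ replaced by $K^\top J_mK$. The form $\eta^\top J\tilde\eta$ is constant on pairs of solutions of $\dot\eta=Q\eta$. Using the solutions with $\xi_3=0$, we see that $e^{tN^\top}(K^\top J_mK-J_m)e^{tN}$ does not depend on $t$. It is $O(e^{2\nu t}\beta/\mu)$, and so it vanishes.
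\end{remark}

\appendix
\section{H\"older and analytic classes of functions}\label{app}

The space $\X$ is complete, its norm is invariant under real translations, and it controls first derivatives on compact subsets of $\mathcal D$. We use three further facts.

\smallskip
(a) \emph{Products.} We have $\|fg\|\le C\|f\|\,\|g\|$. For H\"older norms see \cite[Appendix A]{Hor76}.

\smallskip
(b) \emph{Compositions.} There is $\delta\in(0,1)$ with the following property. Let $\|y\|\le\delta$, $\tau\in\R^n$ and $x(\theta)=(\theta+\tau,0,0)+y(\theta)$. In the H\"older setting, $x$ takes values in $\T^n\times B$ and $\|f\circ x\|\le C|f|_{C^\sigma}$. This follows from the estimate
\[
|f\circ x|_{C^\sigma}\le C|f|_{C^\sigma}\big(1+|Dx|_{C^{\sigma-1}}\big)^\sigma,\qquad\sigma\ge1,
\]
which holds on convex domains \cite[Appendix A]{Hor76}, applied to the periodic lifts. In the analytic setting, $x$ takes values in a fixed compact subset of the interior of $\T^n_\sigma\times B_\sigma$. There Cauchy's estimates bound each derivative of $f$ by a multiple of the supremum of $|f|$ on a slightly larger compact set.

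\smallskip
(c) \emph{Integrals.} Let $g(\theta,s)$ be continuous, with $g^s\in\X$ and $\|g^s\|\le\gamma(s)$, where $\gamma$ is integrable on an interval $I$. Then $\int_Ig^s\,ds$ belongs to $\X$ and has norm at most $C\int_I\gamma$. If $I=I_T$, then $\int_t^\infty g(\theta,s)\,ds$ and its first derivatives in $\theta$ are continuous in $(\theta,t)$. Indeed, the derivatives of $g$ in $\theta$ that are involved are continuous in $\theta$, measurable in $s$, and dominated, locally in $\theta$, by a multiple of $\gamma$. Both assertions follow by differentiation under the integral sign and dominated convergence.

\begin{thebibliography}{dlLGJV05}

\bibitem[BdlL11]{BdlL11}
D. Blazevski and R. de la Llave, \emph{Time-dependent scattering theory for ODEs and applications to reaction dynamics}, J. Phys. A \textbf{44} (2011), 195101.

\bibitem[CdlL15]{CdlL15}
M. Canadell and R. de la Llave, \emph{KAM tori and whiskered invariant tori for non-autonomous systems}, Phys. D \textbf{310} (2015), 104--113.

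\bibitem[CL55]{CL55}
E. A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem[dlLGJV05]{dlLGJV05}
R. de la Llave, A. Gonz\'alez, \`A. Jorba, and J. Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005), 855--895.

\bibitem[FW14]{FW14}
A. Fortunati and S. Wiggins, \emph{Persistence of Diophantine flows for quadratic nearly integrable Hamiltonians under slowly decaying aperiodic time dependence}, Regul. Chaotic Dyn. \textbf{19} (2014), 586--600.

\bibitem[H\"or76]{Hor76}
L. H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. \textbf{62} (1976), 1--52.

\bibitem[Lev48]{Lev48}
N. Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. \textbf{15} (1948), 111--126.

\bibitem[LV11]{LV11}
A. Luque and J. Villanueva, \emph{A KAM theorem without action-angle variables for elliptic lower dimensional tori}, Nonlinearity \textbf{24} (2011), 1033--1080.

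\bibitem[Sca22]{Sca22}
D. Scarcella, \emph{Asymptotically quasiperiodic solutions for time-dependent Hamiltonians}, arXiv:2211.06623, 2022.

\bibitem[ST26a]{ST26a}
D. Scarcella and F. Trujillo, \emph{Non-autonomous KAM theory for lower dimensional invariant tori (I): Normally elliptic and hyperbolic cases}, arXiv:2607.28452, 2026.

\bibitem[ST26b]{ST26b}
D. Scarcella and F. Trujillo, \emph{Non-autonomous KAM theory for lower dimensional invariant tori (II): Normally parabolic case}, arXiv:2607.28472, 2026.

\end{thebibliography}
\end{document}
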